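\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\P{{\mathbf P}}
\def\Oc{{\mathcal O}}
\def\Rc{{\mathcal R}}
\def\Pc{{\mathcal P}}
\def\Gal{\mathrm{Gal}}
\def\Aut{\mathrm{Aut}}
\def\AUT{\mathbf{Aut}}
\def\Num{\mathrm{Num}}
\def\NS{\mathrm{NS}}
\def\Pic{\mathrm{Pic}}
\def\Br{\mathrm{Br}}
\def\GL{\mathrm{GL}}
\def\disc{\mathrm{disc}}
\def\Spec{\mathrm{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{sect}[thm]{}
\newtheorem{rem}[thm]{Remark}

\title[Numerically trivial canonical class over finite fields]
{Varieties with numerically trivial canonical class over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that over a finite field of any characteristic there are only finitely many klt surfaces with numerically trivial canonical class, with no bound imposed on a polarization. The same holds for klt Calabi--Yau surface pairs with coefficients in a DCC set and, in each dimension, for \'etale quotients of products of abelian varieties, K3 surfaces and Enriques surfaces.
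\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper $k$ is a finite field of characteristic $p$. We fix an algebraic closure $\bar k$ and put $\Gal(k)=\Gal(\bar k/k)$. A {\sl variety} is a geometrically integral projective scheme over a field. If $X$ is a variety over $k$ then $\bar X$ stands for $X\times_k\bar k$, and $\Num(\bar X)$ for its group of line bundles modulo numerical equivalence $\equiv$. The canonical class of a normal variety $X$ is denoted by $K_X$. We write $\AUT_X$ for the automorphism group scheme of $X$ and $\AUT^0_X$ for its identity component. \'Etale covers are finite and connected.

A projective space over $k$ contains only finitely many subvarieties with a given Hilbert polynomial. If $K_X\equiv 0$ then $X$ comes with no preferred projective embedding, and this observation alone says nothing about the number of such $X$. Nevertheless, finiteness is known in two cases.

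\begin{thm}[Zarhin \cite{Z77}]
\label{Zarhin} For each $g$, the abelian varieties of dimension $g$ over $k$ fall into finitely many isomorphism classes.
\end{thm}

\begin{thm}[Lieblich, Maulik and Snowden \cite{LMS}]
\label{LMS} If $p\ge 5$ then the K3 surfaces over $k$ fall into finitely many isomorphism classes.
\end{thm}

In \cite{LMS}, Theorem \ref{LMS} is deduced from the Tate conjecture for K3 surfaces. That conjecture is now a theorem in all characteristics \cite{NO,Maulik,Charles,MP,KMP,IIK}.

\begin{sect}
\label{problem} These theorems are special cases of the following problem, which is the counterpart over finite fields of the boundedness problem for Calabi--Yau varieties. {\sl Are there only finitely many varieties $X$ of dimension $n$ over $k$ with klt singularities and $K_X\equiv 0$?} We give an affirmative answer for $n=2$, in every characteristic and also for pairs. For $n\ge 3$ our answer is partial: it covers varieties that are built from abelian varieties and surfaces, but not Calabi--Yau threefolds with finite fundamental group.
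\end{sect}

We will use two results of Alexeev about surfaces. Recall that a set of real numbers is a {\sl DCC set} if it contains no infinite strictly decreasing sequence.

\begin{thm}[Alexeev \cite{A93,A94}]
\label{Alexeev} The following assertions hold over $\bar k$.
\begin{itemize}
\item[(i)] Every DCC set $I\subset(0,1]$ has a finite subset $I_0$ with the following property. If $(S,B)$ is a projective log canonical surface pair with coefficients in $I$ and $K_S+B\equiv0$, then the coefficients of $B$ lie in $I_0$.
\item[(ii)] Let $\varepsilon>0$. Suppose that a smooth projective surface $T$ carries an effective $\Q$-divisor $B$ with coefficients at most $1-\varepsilon$ such that $-(K_T+B)$ is nef. Then the Picard number of $T$ is bounded in terms of $\varepsilon$.
\end{itemize}
\end{thm}

For these formulations see \cite[Prop. 11.7]{Birkar} and \cite[Th. 1.8]{AM} respectively.

\section{Main results}
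A {\sl Calabi--Yau surface pair} over $k$ consists of a normal two-dimensional variety $S$ and an effective $\Q$-divisor $B$ on $S$ such that $(\bar S,\bar B)$ is klt and $K_S+B\equiv0$. The case $B=0$ is allowed. In what follows $I\subset (0,1)\cap\Q$ is a DCC set, possibly empty. No restriction is imposed on $p$.

\begin{thm}
\label{pairs} Up to isomorphism, there are only finitely many Calabi--Yau surface pairs $(S,B)$ over $k$ such that the coefficients of $B$ lie in $I$. In particular, there are only finitely many klt surfaces $S$ over $k$ with $K_S\equiv0$.
\end{thm}

\begin{cor}
\label{kodaira} For each integer $b$ there are only finitely many smooth surfaces over $k$ of Kodaira dimension $0$ whose second Betti number is at most $b$. In particular, there are only finitely many K3, Enriques, bielliptic and quasi-bielliptic surfaces over $k$.
\end{cor}

\begin{rem}
Corollary \ref{kodaira} extends Theorem \ref{LMS} to all $p$, including $p=2$. When $B\ne0$ or $S$ has worse than Du Val singularities, the surfaces $\bar S$ in Theorem \ref{pairs} form a bounded family by \cite{A94}. This does not imply finiteness over $k$, because it gives no polarization of bounded degree that is defined over $k$.
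\end{rem}

Let $\Gamma$ be a finite group that acts on $k$, possibly trivially. A {\sl $\Gamma$-action} on a $k$-scheme $X$ is an action by automorphisms of schemes for which $X\to\Spec(k)$ is equivariant. Theorem \ref{pairs} is the case $\Gamma=\{1\}$ of the next statement.

\begin{thm}
\label{pairsG} Consider Calabi--Yau surface pairs $(S,B)$ over $k$ with coefficients in $I$, provided with a $\Gamma$-action on $S$ that preserves $B$. Up to equivariant isomorphism there are only finitely many of them.
\end{thm}

We turn to higher dimensions. Let us call a surface $S$ over $\bar k$ {\sl basic} if it is simply connected, has at worst Du Val singularities, and satisfies $K_S\equiv0$. The minimal resolution of a basic surface is a K3 surface or, when $p=2$, possibly an Enriques surface. A {\sl twisted product} is a variety over $\bar k$ of the form
$$(V\times D)/H.$$
Here $V$ is a (possibly empty) product of basic surfaces, $D$ is an abelian variety, and $H\subset D$ is an infinitesimal subgroup scheme that acts on $V$. The action on $V\times D$ is diagonal. Taking $H$ trivial, we get the ordinary products.

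\begin{thm}
\label{higher} For each $n$ there are, up to isomorphism, only finitely many $n$-dimensional varieties $X$ over $k$ such that some \'etale cover of $\bar X$ is a twisted product.
\end{thm}

Neither the degree of the cover nor its field of definition is assumed to be bounded.

\begin{cor}
\label{flat} For each $n$ there are only finitely many $n$-dimensional varieties $X$ over $k$ such that some \'etale cover of $\bar X$ is a product of abelian varieties, K3 surfaces and Enriques surfaces. In particular, there are only finitely many smooth ordinary $n$-dimensional varieties over $k$ with trivial tangent bundle.
\end{cor}

A smooth $n$-dimensional variety $X$ with trivial canonical bundle is {\sl weakly ordinary} if Frobenius acts bijectively on $H^n(X,\Oc_X)$. Its {\sl augmented irregularity} $\hat q(X)$ is the largest dimension of the Albanese variety of an \'etale cover of $\bar X$.

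\begin{cor}
\label{ordinary} For each $n$ there are only finitely many smooth weakly ordinary $n$-dimensional varieties $X$ over $k$ with trivial canonical bundle and $\hat q(X)\ge n-2$. For $n=3$ this includes all those that have a geometric \'etale cover with nonzero first Betti number.
\end{cor}

Section \ref{tools} contains an equivariant form of Theorem \ref{Zarhin} and two lemmas on lattices. The results about surfaces are proven in Section \ref{proofs}, and Theorem \ref{higher} with its corollaries in Section \ref{covers}. In Section \ref{final} we show that the hypotheses of Theorem \ref{pairs} are needed.

\section{Polarizations and finite group actions}
\label{tools}
In the following theorem $\Gamma$ is not required to fix the origin.

\begin{thm}
\label{abelianG} For each $g$ there are, up to equivariant isomorphism, only finitely many $g$-dimensional abelian varieties over $k$ with a $\Gamma$-action.
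\end{thm}

\begin{proof}
We carry $\Gamma$ through Zarhin's quaternion trick and through the passage from $(A\times A^t)^4$ back to $A$; compare \cite[Th. 3.1]{Z14} and \cite{LOZ}.

Each element of $\Gamma$ acts on $A$ as a semilinear group automorphism followed by a translation by a point of the finite group $A(k)$. The linear parts form an action. Hence we may assume that $\Gamma$ fixes the origin. Then $\Gamma$ acts on the dual $A^t$ by the inverse transpose. Adding up the transforms of any polarization, we get an equivariant polarization $\lambda:A\to A^t$.

Choose an integer $m\ge1$ that kills $\ker(\lambda)$, so that $m\lambda^{-1}$ is a homomorphism. Since $m-1$ is a sum of four squares, there is an integer $4\times4$ matrix $\alpha$ with $\alpha^{T}\alpha=m-1$. Put $P=A^4\times(A^t)^4$ and
$$\Lambda=\begin{pmatrix}\lambda&\alpha\\ \alpha^T&m\lambda^{-1}\end{pmatrix}:P\to P^t .$$
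This is an equivariant homomorphism, and
$$\Lambda=u^t\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}u,\qquad
u=\begin{pmatrix}1&\lambda^{-1}\alpha\\0&1\end{pmatrix}.$$
Thus $\Lambda$ has degree $1$ and a positive multiple of $\Lambda$ is a polarization. So $\Lambda$ is a principal polarization \cite[Sect. 23, Th. 3]{Mumford}.

There are finitely many principally polarized abelian varieties of dimension $8g$ over $k$, and each has finitely many semilinear automorphisms that respect the polarization. Therefore there are finitely many possibilities for $P$ with its $\Gamma$-action. Fix one, and let $O$ be its ring of equivariant endomorphisms. The algebra $O\otimes\Q$ is stable under a Rosati involution, hence semisimple. We have $A\cong eP$ equivariantly for an idempotent $e\in O$. By the Jordan--Zassenhaus theorem \cite[Th. 26.4]{Reiner}, the right $O$-modules $eO$ fall into finitely many isomorphism classes. If $eO\cong e'O$ then there are $x\in e'Oe$ and $y\in eOe'$ with $yx=e$ and $xy=e'$. These give an equivariant isomorphism $eP\cong e'P$.
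\end{proof}

As in \cite{LMS}, the Tate conjecture enters through a bound for a discriminant.

\begin{lem}
\label{disc} Let $T$ be a smooth surface over $k$ with $K_T\equiv0$. Then the lattice $N=\Num(\bar T)$ has rank at most $22$, and $|\disc(N)|$ is bounded in terms of $k$.
\end{lem}

\begin{proof}
We use the classification of Bombieri and Mumford \cite{BM2,BM3}, which gives the bound for the rank. If $\bar T$ is an Enriques surface then $N$ is unimodular \cite[Th. 2.5.1]{CD}. If $\bar T$ is abelian then $T$ has a $k$-point by Lang's theorem, and Theorem \ref{Zarhin} applies.

Let $\bar T$ be bielliptic or quasi-bielliptic. Then $N$ has rank $2$ and $\bar T=(E\times C)/G$. Here $E$ is an elliptic curve, $C$ is an integral curve of arithmetic genus $1$, and $G\subset E$ is a subgroup scheme taken from a finite list. Let $x,y\in N$ be the direct images of $\{0\}\times C$ and $E\times\{c\}$, where $c\in C$ is a smooth point. Then $x$ is a fiber of $\bar T\to E/G$, so $x^2=0$ and $x\cdot y=|G|$. Hence $\disc(N)$ divides $|G|^2$.

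Finally, let $\bar T$ be a K3 surface. The image of $\Gal(k)$ in $\GL(N)$ is finite, so its order is at most $|\GL_{22}(\Z/3\Z)|$. Let $k_1/k$ be the corresponding extension, $q_1=|k_1|$ and $T_1=T\times_kk_1$. Then $\Pic(T_1)=N$. The Tate conjecture for $T_1$ implies the Artin--Tate formula \cite{Tate,Milne}. (The assumption $p\ne2$ in \cite{Milne} is removed by \cite{Illusie}; see \cite{LLR}.) For a K3 surface the formula reads
$$|\Br(T_1)|\cdot|\disc(N)|=q_1\prod_{a\ne q_1}\left|1-\frac{a}{q_1}\right|,$$
where $a$ runs through the eigenvalues of Frobenius on $H^2(\bar T,\Q_\ell)$, with multiplicities. These have absolute value $q_1$. Thus $|\disc(N)|\le2^{22}q_1$.
\end{proof}

\begin{sect}
\label{walls} Let $M$ be an integral lattice of signature $(1,r-1)$ with dual lattice $M^\vee$. Let $\Pc$ be one of the two components of $\{x\in M_\R\mid x^2>0\}$, and let $\beta>0$. A {\sl wall} is a hyperplane $v^\perp$ with $v\in M^\vee$ and $-\beta\le v^2<0$. Since $x^\perp$ is negative definite for $x\in\Pc$, the walls are locally finite in $\Pc$. A {\sl chamber} is a connected component of their complement in $\Pc$. Every point of $\Pc$ lies in the closure of a chamber.
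\end{sect}

The next lemma is proven by an argument familiar from the work on the cone conjecture \cite{Sterk,MY}.

\begin{lem}
\label{chamber} There is a constant $d=d(M,\beta)$ such that every chamber contains a vector $h\in M$ with $h^2\le d$.
\end{lem}

\begin{proof}
Let $O^+$ be the group of isometries of $M$ that preserve $\Pc$. It permutes the chambers. By reduction theory \cite[Ch. II]{AMRT}, there are nonzero vectors $x_1,\dots,x_s\in M$ in the closure of $\Pc$ which span a cone $\Pi$ whose $O^+$-translates cover $\Pc$.

We claim that only finitely many walls meet the interior of $\Pi$. If $v^\perp$ does, then there are $i,j$ such that the integers $a=v\cdot x_i$ and $b=-v\cdot x_j$ are positive. The vectors $x_i,x_j$ are not proportional. Hence $x_i\cdot x_j\ge1$, and they span a plane of signature $(1,1)$, whose Gram determinant we denote by $-\delta$. Put $y=bx_i+ax_j$. The orthogonal projection of $v$ to this plane has square $-y^2/\delta$, and the orthogonal complement of the plane is negative definite. Therefore
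$$2ab\le y^2\le-\delta v^2\le\beta\delta .$$
This leaves finitely many possibilities for $y$. For each of them $v$ lies in the negative definite space $y^\perp$ and $v^2\ge-\beta$. The claim follows.

The walls thus cut the interior of $\Pi$ into finitely many open convex cones. Choose a vector of $M$ in each of them, and let $d$ be the largest square of these vectors. Every chamber is open, so it has an $O^+$-translate that meets the interior of $\Pi$. This translate contains one of the chosen vectors.
\end{proof}

\section{Proof of the results on surfaces}
\label{proofs}
\begin{proof}[Proof of Theorems \ref{pairs} and \ref{pairsG}]
In this proof ``bounded'' means bounded in terms of $k$ and $I$. Let $f:T\to S$ be the minimal resolution. The action of $\Gamma$ lifts to $T$. Write
$$K_T+B_T=f^*(K_S+B)\equiv0 .$$
The divisor $B_T$ is effective and its coefficients are less than $1$. Let $\Rc$ be the set of irreducible exceptional curves of $\bar T\to\bar S$, and put $N=\Num(\bar T)$.

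{\bf Step 1.} {\sl There is $\varepsilon\in(0,1)$, depending only on $k$ and $I$, such that all coefficients of $B_T$ are at most $1-\varepsilon$.}

By Theorem \ref{Alexeev}(i), the coefficients of $B$ lie in a finite set $I_0\subset(0,1)$. If the assertion fails, there are pairs $(S_j,B_j)$ and curves $E_j\in\Rc_j$ whose coefficients $b_j>0$ increase strictly to $1$. The singularities of $\bar S_j$ are rational, so we may contract all curves of $\Rc_j$ except $E_j$ and obtain a projective surface \cite{Artin}. Together with the direct image of $B_{T_j}$, it is a klt pair with numerically trivial log canonical class. The coefficients of all these pairs lie in the DCC set $I_0\cup\{b_1,b_2,\dots\}$, and every $b_j$ occurs. This contradicts Theorem \ref{Alexeev}(i).

Put $\beta=2/\varepsilon$. Let $C\subset\bar T$ be an irreducible curve with $C^2<0$, and let $b\ge0$ be its coefficient in $B_T$. By adjunction,
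$$-2\le(K_T+C)\cdot C=(1-b)C^2-(B_T-bC)\cdot C\le\varepsilon C^2 .$$
Hence every irreducible curve $C\subset\bar T$ satisfies
$$C^2\ge-\beta.\eqno(1)$$

{\bf Step 2.} {\sl The rank $r$ and the discriminant of $N$ are bounded.}

If $B_T=0$, this is Lemma \ref{disc}. Otherwise $K_T$ has negative degree with respect to an ample class, so $\bar T$ is birationally ruled. Then $N$ is unimodular, and $r$ is bounded by Theorem \ref{Alexeev}(ii).

The intersection matrix of $\Rc$ is negative definite, has size less than $r$, and has diagonal entries at least $-\beta$. So it belongs to a finite set. Let $c$ be the absolute value of its determinant ($c=1$ if $\Rc$ is empty). Let $z$ be the unique integral combination of the curves of $\Rc$ with $z\cdot C=-c$ for all $C\in\Rc$. Both $c$ and $|z^2|$ are bounded.

{\bf Step 3.} {\sl An invariant lattice.}

Consider the pairs $(\gamma,\sigma)$, where $\gamma\in\Gamma$ and $\sigma$ is an automorphism of $\Spec(\bar k)$ that lies over the action of $\gamma$ on $\Spec(k)$. They act on the scheme $\bar T$. Let $\Sigma$ be the resulting group of isometries of $N$. It contains the image of $\Gal(k)$, permutes $\Rc$ and fixes $z$. It also fixes the class $h_0$ of the pull-back of a $\Gamma$-invariant ample line bundle on $S$. Since $h_0^2>0$, the group $\Sigma$ is finite. Its order is at most $|\GL_r(\Z/3\Z)|$. Put
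$$M=\{x\in N^\Sigma\mid x\cdot C=0\ \text{ for all } C\in\Rc\}.$$
This lattice contains $h_0$. Hence it is hyperbolic and its orthogonal complement $M^\perp\subset N$ is negative definite.

The orthogonal projection $N_\Q\to M_\Q$ is obtained by projecting away from $\Rc$ and then averaging over $\Sigma$. So its product with $c|\Sigma|$ sends $N$ into $M$. It follows that $c|\Sigma|N\subset M\oplus M^\perp$ and
$$|\disc(M)|\le(c|\Sigma|)^{2r}\,|\disc(N)| .$$
Integral lattices of bounded rank and discriminant form finitely many isometry classes \cite[Ch. 9, Th. 1.1]{Cassels}. Thus the constant $d(M,\beta)$ of Lemma \ref{chamber} is bounded.

{\bf Step 4.} {\sl There is a $\Sigma$-invariant ample class $\eta\in N$ such that $\eta^2$ is bounded and $\eta\cdot C=c$ for all $C\in\Rc$.}

In the notation of Subsection \ref{walls}, take the component $\Pc$ that contains $h_0$ and a chamber whose closure contains $h_0$. By Lemma \ref{chamber}, this chamber contains a vector $h\in M$ with bounded $h^2$.

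Let $C\notin\Rc$ be an irreducible curve on $\bar T$ and let $v\in M^\vee$ be the projection of its class. We have $h_0\cdot v=h_0\cdot C>0$, so $v\ne0$. Also $v^2\ge C^2\ge-\beta$ by (1). If $v^2\ge0$ then $v^\perp$ does not meet $\Pc$, and if $v^2<0$ then $v^\perp$ is a wall. In both cases the function $x\mapsto x\cdot v$ has constant nonzero sign on our chamber. As it is positive at $h_0$, the integer $s=h\cdot C$ is positive.

The projection $C'$ of $C$ to the negative definite space $h^\perp\subset N_\R$ satisfies
$$-C'^2=-C^2+s^2/h^2\le(\beta+1)s^2 .$$
Since $z\in h^\perp$, the Cauchy--Schwarz inequality gives
$$|z\cdot C|\le s\sqrt{(\beta+1)|z^2|}.$$
Let $a$ be the least integer greater than $\sqrt{(\beta+1)|z^2|}$, and put $\eta=ah-z$. Then $\eta\cdot C>0$ for $C\notin\Rc$, and $\eta\cdot C=c$ for $C\in\Rc$. Moreover, $\eta^2=a^2h^2+z^2$ is positive and bounded. By the Nakai--Moishezon criterion $\eta$ is ample.

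{\bf Step 5.} {\sl There are finitely many possibilities for $(T,\eta)$.}

By Mori's cone theorem \cite{Mori}, the class $K_T+3\eta$ is nef. Therefore
$$0\le B_T\cdot\eta=-K_T\cdot\eta\le3\eta^2,\qquad K_T^2\ge-9\eta^2.\eqno(2)$$
If $B_T=0$ then $\chi(\Oc_T)\in\{0,1,2\}$. If $\bar T$ is birationally ruled over a curve of genus $g$ then $\chi(\Oc_T)=1-g$ and $K_T^2\le9-8g$, so $g$ is bounded by (2). By Riemann--Roch, the Hilbert polynomial of $\eta$ lies in a finite set.

We use the following theorem of Matsusaka and Mumford, valid in all characteristics \cite{MM} (see also \cite[Th. 2.1.2]{Kollar}). If $L$ is an ample line bundle on a smooth projective surface, then $L^m$ is very ample for some $m$ that depends only on the Hilbert polynomial of $L$. It follows that our surfaces $\bar T$ are geometric fibers of one projective family with noetherian base. By \cite[Th. 5.1]{Kleiman}, a single positive integer $t$ kills the torsion in all the groups $\NS(\bar T)$.

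If $\xi\in\NS(\bar T)$ lifts $\eta$ then $t\xi$ is $\Gal(k)$-invariant. By Lang's theorem, applied to the Picard variety, and the vanishing of $\Br(k)$, it is the class of a line bundle $L$ on $T$. Now apply the theorem of Matsusaka and Mumford to $L$. It embeds $T$ over $k$ into a projective space of bounded dimension, with Hilbert polynomial in a finite set and with hyperplane class a bounded multiple of $\eta$. The corresponding Hilbert schemes have finitely many $k$-points. This completes Step 5.

{\bf Step 6.} Fix $(T,\eta)$. The union of the curves of $\Rc$ and the support of the strict transform of $B$ are reduced divisors on $T$ that are defined over $k$. Their degrees are bounded, by Step 4 and by (2), because the coefficients of $B$ lie in the finite set $I_0$. Effective divisors of bounded degree on $T$ form a bounded family, and $k$ is finite. So there are finitely many possibilities for $\Rc$ and for the strict transform of $B$.

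The $k$-automorphisms of $T$ that fix $\eta$ are the $k$-points of a group scheme of finite type, so there are finitely many of them. Since $\Aut(k)$ is finite, the same is true for all automorphisms of the scheme $T$ that fix $\eta$. Hence there are finitely many possibilities for the action of $\Gamma$ on $T$. These data determine $(S,B)$ and its $\Gamma$-action, since $S$ is the normal surface obtained by contracting $\Rc$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kodaira}]
The minimal model of a surface of Kodaira dimension $0$ is unique, so it is defined over $k$. Its canonical class is numerically trivial, and Theorem \ref{pairs} leaves finitely many possibilities for it. The surface itself is obtained by successively blowing up closed points, the sum of whose degrees is at most $b$. There are finitely many choices at each stage.
\end{proof}

\section{\'Etale covers and twisted products}
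\label{covers}
\begin{sect}
\label{pi1} Let $Z=(V\times D)/H$ be a twisted product. Since $V$ is simply connected, every morphism from $V$ to an abelian variety is constant. Hence $Z\to D/H$ is the Albanese morphism. The map $V\times D\to Z$ is a universal homeomorphism, so $\pi_1(Z)=\pi_1(D)$. This group is topologically generated by $2\dim(D)$ elements. The \'etale covers of $Z$ are the varieties $(V\times D_1)/H$, where $D_1\to D$ is an \'etale isogeny and $H$ is identified with the identity component of its preimage. In particular, they are again twisted products.
\end{sect}

\begin{lem}
\label{factors} Let $V=S_1\times\dots\times S_r$ and $V'=S'_1\times\dots\times S'_r$ be products of basic surfaces over $\bar k$.
\begin{itemize}
\item[(i)] Up to a permutation of the factors, every isomorphism $V\to V'$ is a product of isomorphisms $S_i\to S'_i$.
\item[(ii)] The orders of the finite subgroups of $\Aut(V)$ are bounded in terms of $r$.
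\item[(iii)] The group scheme $\AUT^0_V$ is infinitesimal.
\end{itemize}
\end{lem}

\begin{proof}
(i) The Picard scheme of a basic surface has dimension $0$. By the seesaw principle, the pull-back to $V$ of a very ample line bundle on $S'_j$ has the form $L_1\boxtimes\dots\boxtimes L_r$. Each $L_i$ is globally generated, so it defines a morphism $S_i\to W_i$ with connected fibers onto a normal variety. By the K\"unneth formula, $V\to S'_j$ is the product of these morphisms. If two of the $W_i$ were curves then the simply connected surface $S'_j$ would be $\P^1\times\P^1$, which is absurd. So $V\to S'_j$ factors through a single $S_i$. Since $V\to V'$ is an isomorphism, (i) follows.

(ii) By (i) it suffices to bound a finite group that acts faithfully on a smooth K3 or Enriques surface $T$; compare \cite[Sect. 11]{CS}. Choose $\ell\in\{2,3\}$ with $\ell\ne p$. If $T$ is a K3 surface then the action on $H^2(T,\Z_\ell)$ is faithful \cite[Th. 1.4]{Keum}, so the group embeds into $\GL_{22}(\Z/\ell^2\Z)$. If $T$ is an Enriques surface then the kernel of the action on $\Num(T)$ has bounded order \cite{DM}, and the image embeds into $\GL_{10}(\Z/3\Z)$.

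(iii) This follows from (ii), because an algebraic group of positive dimension over $\bar k$ has arbitrarily large finite subgroups.
\end{proof}

In the next lemma a twisted product is untwisted by a power of Frobenius. The point is that Frobenius commutes with all automorphisms, including translations and semilinear ones.

\begin{lem}
\label{untwist} Let $Z$ be a variety over a finite field $k'\subset\bar k$ such that $\bar Z$ is a twisted product. Then there are an abelian variety $A$ and a variety $V$ over $k'$ with the following properties.
\begin{itemize}
\item[(i)] $\bar V$ is a product of basic surfaces.
\item[(ii)] Let $m$ be the order of $\AUT^0_V$, let $F:A\to A$ be the $m$th power of the Frobenius endomorphism over $k'$, and let $A[F]$ be its kernel. Then $Z\cong(V\times A)/A[F]$ for the diagonal action given by a homomorphism $\psi:A[F]\to\AUT^0_V$.
\item[(iii)] The group of all automorphisms of the scheme $Z$ acts on the schemes $V$ and $A$, compatibly with its action on $k'=H^0(Z,\Oc_Z)$, in such a way that $V\times_{k'}A\to Z$ is equivariant.
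\end{itemize}
\end{lem}

\begin{proof}
Let $Z\to A$ be the morphism to the Albanese torsor. By Lang's theorem $A$ has a $k'$-point, which we take as the origin. Let $V$ be the fiber over it. By Subsection \ref{pi1} we may write $\bar Z=(\bar V\times D)/H$ and $\bar A=D/H$, after a translation in $D$. This gives (i). Dividing $D$ and $H$ by the kernel of the action on $\bar V$, we may assume that $H\subset\AUT^0_{\bar V}$.

The isogeny $D\to\bar A$ is now purely inseparable of degree at most $m<|k'|^m$. Hence $F$ factors as $\bar A\to D\to\bar A$. Put $Y=Z\times_{A,F}A$. It is an $A[F]$-torsor over $Z$. Since $\bar Z\times_{\bar A}D=\bar V\times D$, there is an isomorphism
$$\bar Y\cong\bar V\times\bar A$$
over $\bar A$ which is the identity on the fiber over the origin and makes the action of $A[F]$ diagonal. Two isomorphisms over $\bar A$ differ by a morphism $\bar A\to\AUT_{\bar V}$, which is constant by Lemma \ref{factors}(iii). So our isomorphism is determined by its restriction to the fiber over the origin. It is therefore defined over $k'$, and (ii) follows.

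An automorphism $\gamma$ of the scheme $Z$ induces an automorphism $\gamma_A$ of the scheme $A$, by functoriality of the Albanese torsor. As $F$ is a power of the absolute Frobenius, it commutes with $\gamma_A$. Thus $(\gamma,\gamma_A)$ acts on $Y=V\times_{k'}A$. Let $\sigma$ be the action of $\gamma$ on $k'$. The automorphism of $Y$ is given by $\gamma_A$ and a morphism from the twist $A^\sigma$ to the scheme of isomorphisms $V^\sigma\to V$. That scheme has dimension $0$ by Lemma \ref{factors}(iii), so the morphism is constant. Hence $\gamma$ acts on $Y$ as a product $\gamma_V\times\gamma_A$. The construction is compatible with composition, which proves (iii).
\end{proof}

\begin{lem}
\label{descent} Let $X$ be as in Theorem \ref{higher}. Then $X$ has a Galois \'etale cover $Z\to X$, of degree bounded in terms of $n$, such that $Z\times_{k'}\bar k$ is a twisted product, where $k'=H^0(Z,\Oc_Z)$.
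\end{lem}

\begin{proof}
By Subsection \ref{pi1}, there is a Galois \'etale cover $\bar Z_1\to\bar X$ that is a twisted product. Let $G_1$ be its group. Apply Lemma \ref{untwist} over a finite field over which $\bar Z_1$ and the action of $G_1$ are defined. Taking the linear part of the action on $A$, we obtain a homomorphism
$$G_1\to\Aut(\bar V)\times\GL(T_\ell(A)),\qquad \ell\in\{2,3\},\ \ell\ne p .$$
Its kernel $G_0$ acts trivially on $\bar V$ and by translations on $\bar A$. Therefore
$$\bar Z_1/G_0=(\bar V\times(\bar A/G_0))/A[F]$$
is a twisted product. It is an \'etale cover of $\bar X$ of degree $|G_1/G_0|$. A finite subgroup of $\GL(T_\ell(A))$ embeds into $\GL_{2n}(\Z/\ell^2\Z)$. Together with Lemma \ref{factors}(ii), this shows that $|G_1/G_0|\le c$ for a constant $c=c(n)$.

It follows that $\pi_1(\bar X)$ is topologically generated by $2n+c$ elements. So the number of its open subgroups of index at most $c$ is bounded in terms of $n$. Their intersection $\Delta$ is a characteristic subgroup of bounded index. The corresponding cover of $\bar X$ dominates $\bar Z_1/G_0$ and is a twisted product. Put $G=\pi_1(\bar X)/\Delta$. We have an exact sequence
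$$1\to G\to\pi_1(X)/\Delta\to\Gal(k)=\hat\Z\to1 .$$
Choose a continuous section $s$ and put $e=|\Aut(G)|$. The subgroup $s(e\hat\Z)$ is central, has index $e|G|$ and meets $G$ trivially. It defines the required cover $Z\to X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Take $Z\to X$ as in Lemma \ref{descent} and let $\Gamma$ be its Galois group, so that $X=Z/\Gamma$. There are finitely many possibilities for $\Gamma$, for $k'$ and for the action of $\Gamma$ on $k'$. We fix them. Lemma \ref{untwist} provides $V$ and $A$ over $k'$, each with a $\Gamma$-action, and a homomorphism $\psi$. These determine $Z$. They also determine the action of $\Gamma$ on $Z$, because $V\times A\to Z$ is faithfully flat. So it suffices to show that there are finitely many possibilities for them.

For $A$ with its action this is Theorem \ref{abelianG}, applied over $k'$.

By Lemma \ref{factors}(i) and Galois descent, the disjoint union of the factors of $\bar V$ comes from a $k'$-scheme $S$ with a $\Gamma$-action, and $S$ determines $V$ with its action. Each connected component $S_i$ of $S$ is a surface with Du Val singularities and $K_{S_i}\equiv0$ over an extension $k_i/k'$ of degree at most $n$. Its stabilizer $\Gamma_i\subset\Gamma$ acts on $k_i$ and on $S_i$, and the $\Gamma$-orbit of $S_i$ is the scheme induced from this action. There are finitely many possibilities for $k_i$, for $\Gamma_i$ and for the action on $k_i$. For each of them Theorem \ref{pairsG}, with $B=0$, leaves finitely many possibilities for $S_i$ with its $\Gamma_i$-action. As $S$ has at most $n$ components, there are finitely many possibilities for $V$ with its action.

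Once $V$ and $A$ are fixed, $\psi$ is a morphism between two fixed finite schemes over a finite field. There are finitely many such morphisms.
\end{proof}

\begin{proof}[Proof of Corollary \ref{flat}]
The universal cover of a K3 or Enriques surface is basic, so the first assertion is a special case of Theorem \ref{higher}. The second follows from a theorem of Mehta and Srinivas \cite[Th. 1]{MS}: a smooth ordinary projective variety over $\bar k$ with trivial tangent bundle has an \'etale cover that is an abelian variety.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ordinary}]
We use the decomposition theorem of Patakfalvi and Zdanowicz \cite[Th. 1.1]{PZ}. It states that a smooth weakly ordinary variety $\bar X$ with trivial canonical bundle has an \'etale cover of the form $(V\times D)/H$, where
\begin{itemize}
\item $D$ is an abelian variety of dimension $\hat q(X)$;
\item $V$ is a Gorenstein strongly $F$-regular variety with trivial canonical bundle and augmented irregularity $0$;
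\item $H$ is a product of group schemes $\mu_{p^j}$, which acts diagonally, and freely on $D$.
\end{itemize}
Since $H$ is connected, it acts on $D$ through an embedding $H\subset D$. In our case $\dim(V)\le2$, and $V$ is not a curve, because an elliptic curve has positive irregularity. If $V$ is a point then the cover is an abelian variety. If $V$ is a surface then its singularities are Du Val, and its minimal resolution is a K3 or Enriques surface. So the universal cover $V_1\to V$ has degree at most $2$ and $V_1$ is basic. The action of the infinitesimal group scheme $H$ lifts uniquely to $V_1$. Then the twisted product $(V_1\times D)/H$ is an \'etale cover of $\bar X$, and Theorem \ref{higher} applies.
\end{proof}

\section{Concluding remarks}
\label{final}
\begin{itemize}
\item In Theorem \ref{pairs} one cannot replace klt pairs by log canonical ones. Every Hirzebruch surface $\mathbf F_m$ with its toric boundary is a log canonical pair with $K+B\sim0$.

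\item The DCC condition cannot be dropped. For $m\ge3$ let $C_0\subset\mathbf F_m$ be the negative section, and let $C_1,C_2$ be sections over $k$ that are disjoint from $C_0$ and meet each other transversally. Then
$$B=\left(1-\frac2m\right)C_0+\left(\frac12+\frac1m\right)(C_1+C_2)$$
makes $(\mathbf F_m,B)$ a Calabi--Yau surface pair.

\item We do not settle the problem of Subsection \ref{problem} for $n\ge3$. For smooth weakly ordinary threefolds with trivial canonical bundle, Corollary \ref{ordinary} reduces it to the case $\hat q(X)=0$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{A93} Alexeev V., Two two-dimensional terminations, Duke Math. J., 1993, 69, 527--545.

\bibitem{A94} Alexeev V., Boundedness and $K^2$ for log surfaces, Internat. J. Math., 1994, 5, 779--810.

\bibitem{AM} Alexeev V., Mori S., Bounding singular surfaces of general type, In: Algebra, arithmetic and geometry with applications, Springer, Berlin, 2004, 143--174.

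\bibitem{Artin} Artin M., Some numerical criteria for contractability of curves on algebraic surfaces, Amer. J. Math., 1962, 84, 485--496.

\bibitem{AMRT} Ash A., Mumford D., Rapoport M., Tai Y.-S., Smooth compactifications of locally symmetric varieties, 2nd ed., Cambridge University Press, 2010.

\bibitem{Birkar} Birkar C., Existence of flips and minimal models for 3-folds in char $p$, Ann. Sci. \'Ec. Norm. Sup\'er., 2016, 49, 169--212.

\bibitem{BM2} Bombieri E., Mumford D., Enriques' classification of surfaces in char. $p$, II, In: Complex analysis and algebraic geometry, Iwanami Shoten, Tokyo, 1977, 23--42.

\bibitem{BM3} Bombieri E., Mumford D., Enriques' classification of surfaces in char. $p$, III, Invent. Math., 1976, 35, 197--232.

\bibitem{Cassels} Cassels J. W. S., Rational quadratic forms, Academic Press, London, 1978.

\bibitem{Charles} Charles F., The Tate conjecture for K3 surfaces over finite fields, Invent. Math., 2013, 194, 119--145.

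\bibitem{CS} Chen Y., Shramov C., Automorphisms of surfaces over fields of positive characteristic, arXiv:2106.15906.

\bibitem{CD} Cossec F., Dolgachev I., Enriques surfaces I, Birkh\"auser, Boston, 1989.

\bibitem{DM} Dolgachev I., Martin G., Numerically trivial automorphisms of Enriques surfaces in characteristic 2, J. Math. Soc. Japan, 2019, 71, 1181--1200.

\bibitem{Illusie} Illusie L., Complexe de de Rham--Witt et cohomologie cristalline, Ann. Sci. \'Ec. Norm. Sup\'er., 1979, 12, 501--661.

\bibitem{IIK} Ito K., Ito T., Koshikawa T., CM liftings of K3 surfaces over finite fields and their applications to the Tate conjecture, Forum Math. Sigma, 2021, 9, e29.

\bibitem{Keum} Keum J., Orders of automorphisms of K3 surfaces, Adv. Math., 2016, 303, 39--87.

\bibitem{KMP} Kim W., Madapusi Pera K., 2-adic integral canonical models, Forum Math. Sigma, 2016, 4, e28; erratum to the appendix, 2020, 8, e14.

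\bibitem{Kleiman} Kleiman S., Les th\'eor\`emes de finitude pour le foncteur de Picard, Expos\'e XIII in SGA 6, Lecture Notes in Math. 225, Springer, Berlin, 1971.

\bibitem{Kollar} Koll\'ar J., Toward moduli of singular varieties, Compositio Math., 1985, 56, 369--398.

\bibitem{LOZ} Lenstra H. W., Oort F., Zarhin Yu. G., Abelian subvarieties, J. Algebra, 1996, 180, 513--516.

\bibitem{LMS} Lieblich M., Maulik D., Snowden A., Finiteness of K3 surfaces and the Tate conjecture, Ann. Sci. \'Ec. Norm. Sup\'er., 2014, 47, 285--308.

\bibitem{LLR} Liu Q., Lorenzini D., Raynaud M., On the Brauer group of a surface, Invent. Math., 2005, 159, 673--676.

\bibitem{MP} Madapusi Pera K., The Tate conjecture for K3 surfaces in odd characteristic, Invent. Math., 2015, 201, 625--668.

\bibitem{MY} Markman E., Yoshioka K., A proof of the Kawamata--Morrison cone conjecture for holomorphic symplectic varieties of $K3^{[n]}$ or generalized Kummer deformation type, Int. Math. Res. Not., 2015, 13563--13574.

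\bibitem{MM} Matsusaka T., Mumford D., Two fundamental theorems on deformations of polarized varieties, Amer. J. Math., 1964, 86, 668--684.

\bibitem{Maulik} Maulik D., Supersingular K3 surfaces for large primes, Duke Math. J., 2014, 163, 2357--2425.

\bibitem{MS} Mehta V. B., Srinivas V., Varieties in positive characteristic with trivial tangent bundle, Compositio Math., 1987, 64, 191--212.

\bibitem{Milne} Milne J. S., On a conjecture of Artin and Tate, Ann. of Math., 1975, 102, 517--533.

\bibitem{Mori} Mori S., Threefolds whose canonical bundles are not numerically effective, Ann. of Math., 1982, 116, 133--176.

\bibitem{Mumford} Mumford D., Abelian varieties, 2nd ed., Oxford University Press, 1974.

\bibitem{NO} Nygaard N., Ogus A., Tate's conjecture for K3 surfaces of finite height, Ann. of Math., 1985, 122, 461--507.

\bibitem{PZ} Patakfalvi Zs., Zdanowicz M., On the Beauville--Bogomolov decomposition in characteristic $p\ge0$, arXiv:1912.12742.

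\bibitem{Reiner} Reiner I., Maximal orders, Academic Press, London, 1975.

\bibitem{Sterk} Sterk H., Finiteness results for algebraic K3 surfaces, Math. Z., 1985, 189, 507--513.

\bibitem{Tate} Tate J., On the conjectures of Birch and Swinnerton-Dyer and a geometric analog, S\'eminaire Bourbaki, 1966, Exp. 306.

\bibitem{Z77} Zarhin Yu. G., Endomorphisms of abelian varieties and points of finite order in characteristic $p$, Mat. Zametki, 1977, 21, 737--744.

\bibitem{Z14} Zarhin Yu. G., Abelian varieties over fields of finite characteristic, Cent. Eur. J. Math., 2014, 12, 659--674; arXiv:1301.5594.
\end{thebibliography}
\end{document}
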